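\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\E{\operatorname{\mathbb E{}}}
\renewcommand\P{\operatorname{\mathbb P{}}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\Var{\operatorname{Var}}
\newcommand\Cov{\operatorname{Cov}}
\newcommand\ii{\mathrm{i}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\dds{\,\frac{\mathrm{d}s}{s}}
\newcommand\dto{\overset{\mathrm{d}}{\longrightarrow}}
\newcommand\cT{\mathcal T}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\tX{\widetilde X}
\newcommand\tZ{\widetilde Z}
\newcommand\hpsi{\widehat\psi}
\newcommand\ga{\alpha}
\newcommand\gb{\beta}
\newcommand\gs{\sigma}
\newcommand\eps{\varepsilon}
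\newcommand\br[1]{\langle#1\rangle}
\newcommand\wn[1]{\|#1\|_{(n)}}

\title[The shape functional under finite variance]
{Conditioned Galton--Watson trees with finite variance:
The shape functional, large degrees, and
powers of subtree sizes near the imaginary axis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Conditioned Galton--Watson tree, additive functional, subtree sizes,
shape functional, martingale approximation, domain of attraction}
\subjclass[2020]{Primary: 05C05; Secondary: 60F05, 60C05}

\begin{document}

\begin{abstract}
Let $X_n(\ga)$ be the sum of the $\ga$th powers of the subtree sizes in a
critical Galton--Watson tree conditioned to have $n$ vertices. Fill, Janson and
Wagner proved normal limit laws, with convergence of all moments, for
$X_n(\ga)$ with $\Re\ga\le0$ and for the shape functional $X_n'(0)$, when the
offspring variable $\xi$ has a finite moment of order $2+\delta$. They
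conjectured that finite variance is enough.

We prove the conjecture for $X_n(\ga)$ and disprove it for the shape
functional. The limit law for the latter holds if and only if
$\E[\xi^2;\xi>x]=o(1/\log x)$. We also give necessary and sufficient conditions
for convergence of each absolute moment, and for asymptotic normality with an
arbitrary normalization. These follow from a description valid for every $\xi$
with finite variance: the shape functional is a universal normal term plus an
asymptotically independent sum over the vertex degrees. The second term can
dominate, and can have Poisson limits along subsequences.

The same martingale method answers two further questions of these authors, on
exponents that approach the imaginary axis as $n\to\infty$ and on the integral
of $X_n$ along that axis.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{S:intro}

Let $\cT$ be a Galton--Watson tree whose offspring variable $\xi$ satisfies
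\begin{equation}\label{stand}
 \E\xi=1,\qquad 0<\gs^2:=\Var\xi<\infty,
\end{equation}
and let $\cT_n$ be $\cT$ conditioned on $|\cT|=n$. For a vertex $v$, write $d_v$
for its number of children and $\cT_{n,v}$ for the subtree formed by $v$ and its
descendants. We study
\[
 X_n(\ga):=\sum_{v\in\cT_n}|\cT_{n,v}|^{\ga}\quad(\ga\in\mathbb C),
 \qquad
 X_n'(0)=\sum_{v\in\cT_n}\log|\cT_{n,v}|;
\]
the second variable is the \emph{shape functional}. Put
$\tX_n(\ga):=X_n(\ga)-\E X_n(\ga)$, $\mu(\ga):=\E|\cT|^\ga$ for
$\Re\ga<\frac12$, and $\mu':=\E\log|\cT|$.

Assuming only \eqref{stand}, Fill and Janson \cite{FJ} found the limit law of
$X_n(\ga)$ for $\Re\ga\ne0$. It is normal for $\Re\ga<0$, as a consequence of a
general theorem of Janson \cite{J16}, and non-normal for $\Re\ga>0$. The mean
and variance of the shape functional were studied in \cite{Fill,MM}, and its
asymptotic normality was shown for particular families of trees in
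\cite{Pittel,FK,CES}. The most general earlier result on the boundary case that
we know of is due to Fill, Janson and Wagner.

\begin{theorem}[{\cite[Theorems 1.3--1.5]{FJW}}]\label{TFJW}
Suppose that $\E\xi^{2+\delta}<\infty$ for some $\delta>0$. Then, with
convergence of all moments,
\begin{align}
 \frac{X_n'(0)-\mu'n}{\sqrt{n\log n}}&\dto N(0,\varsigma^2),
 &&\varsigma^2:=4(1-\log2)\gs^{-2},\label{shape}\\
 \frac{X_n(\ii t)-\mu(\ii t)n}{\sqrt{n\log n}}&\dto\zeta_{\ii t},
 &&t\in\mathbb R\setminus\{0\},\label{imag}\\
 \frac{X_n(\ga)-\mu(\ga)n}{\sqrt n}&\dto\widehat X(\ga),
 &&\Re\ga<0.\label{neg}
\end{align}
Here $\widehat X(\ga)$ and $\zeta_{\ii t}$ are centered complex normal variables
with positive variances, $\E\zeta_{\ii t}^2=0$, and
\begin{equation}\label{zeta}
 \E|\zeta_{\ii t}|^2=\frac1{\sqrt\pi\,\gs^2}
 \Re\frac{\Gamma(\ii t-\frac12)}{\Gamma(\ii t)}.
\end{equation}
\end{theorem}

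It is conjectured in \cite[Problem 1.12]{FJW} that all three statements remain
true under \eqref{stand} alone. We settle this conjecture. From now on,
\eqref{stand} is the only moment assumption unless another is stated. For the
shape functional the conjecture is false, and the exact conditions are as
follows.

\begin{theorem}\label{Tsharp}
\textup{(i)} The convergence in distribution \eqref{shape} holds if and only if
\begin{equation}\label{T}
 \E[\xi^2;\,\xi>x]=o(1/\log x)\qquad\text{as }x\to\infty.
\end{equation}
In that case the first two moments converge as well. If \eqref{T} fails, then
\eqref{shape} fails also with any other centering.

\textup{(ii)} Let $p>2$. Then \eqref{shape} holds with convergence of the $p$th
absolute moment if and only if \eqref{T} holds and
\begin{equation}\label{Tp}
 x^2\P(\xi>x)=o\bigl((\log x)^{-p/2}\bigr)\qquad\text{as }x\to\infty.
\end{equation}

\textup{(iii)} \eqref{shape} holds with convergence of all moments if and only if\/
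$\E[\xi^2\log^r(1+\xi)]<\infty$ for every $r>0$.
\end{theorem}

The other two parts of the conjecture are true. (In \eqref{neg}, only the
convergence of moments is new.)

\begin{theorem}\label{Ttrue}
For every $\xi$ satisfying \eqref{stand}, both \eqref{imag} and \eqref{neg}
hold with convergence of all moments, and the limits have positive variances.
\end{theorem}

The obstruction in Theorem~\ref{Tsharp} comes from large degrees. A vertex with
$d$ children lowers the shape functional by about $2\gs^{-2}d\log d$, and
$\xi\log\xi$ need not have finite variance. To make this precise, let
$\Phi(x):=\E x^\xi$ and define
\begin{equation}\label{Psi}
 \Psi(d):=\int_0^\infty\frac{zy^d-y-(d-1)y\log y}{1-z\Phi'(y)}\dds,
 \qquad z=e^{-s},\quad y=\E z^{|\cT|}.
\end{equation}
We show in Lemma~\ref{LPsi} that
\begin{equation}\label{Psiasy}
 \E\Psi(\xi)=0,\qquad \Psi(d)\sim2\gs^{-2}d\log d\quad\text{as }d\to\infty .
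\end{equation}
Once this degree effect is removed, \eqref{shape} needs no extra hypothesis.

\begin{theorem}\label{Tmain}
For every $\xi$ satisfying \eqref{stand},
\begin{equation}\label{main1}
 \frac{X_n'(0)-\mu'n+\sum_{v\in\cT_n}\Psi(d_v)}{\sqrt{n\log n}}
 \dto N(0,\varsigma^2),
\end{equation}
with convergence of all moments. Moreover, if $B_n\ge c\sqrt{n\log n}$ for some
$c>0$, then for every real $u$,
\begin{equation}\label{main2}
 \E e^{\ii u(X_n'(0)-\mu'n)/B_n}
 =\exp\Bigl(-\frac{\varsigma^2u^2n\log n}{2B_n^2}\Bigr)
 \bigl(\E e^{-\ii u\Psi(\xi)/B_n}\bigr)^n+o(1).
\end{equation}
\end{theorem}

Formula \eqref{main2} reduces the limit theory of the shape functional to that
of sums of i.i.d.\ variables. In particular, it gives the following.

\begin{theorem}\label{Tnormal}
There are constants $A_n$ and $B_n>0$ such that $(X_n'(0)-A_n)/B_n\dto N(0,1)$
if and only if, as $x\to\infty$,
\begin{equation}\label{N}
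 x^2(\log x)^2\P(\xi>x)
 =o\bigl(\log x+\E[\xi^2\log^2\xi;\,1\le\xi\le x]\bigr).
\end{equation}
This can fail: for some $\xi$ satisfying \eqref{stand}, the suitably normalized
shape functional converges along a subsequence to $1-\operatorname{Po}(1)$.
\end{theorem}

\begin{example}\label{Ereg}
Let $\P(\xi=k)\sim c\,k^{-3}(\log k)^{-1-\gb}$ with $c,\gb>0$. Then \eqref{T}
holds exactly when $\gb>1$, and \eqref{Tp} exactly when $p<2+2\gb$. For
$\gb\le1$, \eqref{Psiasy} gives
$\E[\Psi(\xi)^2;|\Psi(\xi)|\le x]\sim4c\gs^{-4}(\log x)^{2-\gb}/(2-\gb)$.
Hence, by \eqref{main2} and the classical central limit theorem for the normal
domain of attraction,
\[
 \frac{X_n'(0)-\mu'n}{\sqrt{n(\log n)^{2-\gb}}}\dto
 \begin{cases}
 N\bigl(0,\varsigma^2+2c\gs^{-4}\bigr),&\gb=1,\\
 N\bigl(0,2^\gb c\gs^{-4}/(2-\gb)\bigr),&0<\gb<1.
 \end{cases}
\]
\end{example}

Our last two theorems answer \cite[Problems 1.10 and 1.11]{FJW}. The first
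describes what happens when the exponent tends to the imaginary axis, at any
rate and from either side. Let
\[
 \Lambda_n(\gb):=\int_{1/n}^1s^{-\gb}\dds=\frac{n^\gb-1}{\gb},
 \qquad \Lambda_n(0)=\log n.
\]

\begin{theorem}\label{Twindow}
Let $a_n\to0$ be real.

\textup{(i)} If $\ga_n=a_n+\ii t_n$ with real $t_n\to t\ne0$, then, with
convergence of all moments,
\[
 \frac{X_n(\ga_n)-\mu(\ga_n)n}{\sqrt{n\Lambda_n(2a_n)}}\dto\zeta_{\ii t}.
\]
For finitely many such sequences with distinct limits $t>0$, the convergence is
joint and the limits are independent.

\textup{(ii)} If $a_n\ne0$ and \eqref{T} holds, then
\[
 \frac{X_n(a_n)-\mu(a_n)n}{a_n\sqrt{n\Lambda_n(2a_n)}}\dto N(0,\varsigma^2).
\]
\end{theorem}

\begin{remark}
We have $\Lambda_n(2a_n)\sim\log n$ if $a_n\log n\to0$, and
$\Lambda_n(2a_n)\sim n^{2a_n}/(2a_n)$ if $a_n\log n\to\infty$. This explains the
agreement of the two iterated limits noticed in \cite[Remark 1.9]{FJW},
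including the factor $2$ between their variances.
\end{remark}

\begin{theorem}\label{Tint}
The processes $I_n(t):=n^{-1/2}\int_0^t\tX_n(\ii u)\dd u$ converge in
distribution, in the topology of locally uniform convergence, to a centered
complex Gaussian process $I(t)$, $t\in\mathbb R$. Its paths are locally H\"older
continuous of every order less than $\frac12$. For each $t\ne0$ all moments of
$I_n(t)$ converge, and $0<\E|I(t)|^2<\infty$. Thus the variance of
$\int_0^t\tX_n(\ii u)\dd u$ is of order exactly $n$.
\end{theorem}

The proofs in \cite{FJW} compute moments by singularity analysis. We proceed
differently. All the toll functions above are mixtures of the exponentials
$e^{-s|T|}$. For an exponential toll, the martingale differences along the
depth-first walk are products of two independent factors, one depending on the
current degree and one on the current line of ancestors. Replacing the second
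factor by its mean gives the sum over degrees. What remains is nearly orthogonal
over different scales of $s$, and is asymptotically normal.

Several of the tools are standard. The cyclic representation, and the removal of
the conditioning by the Fourier method of Le Cam and Holst \cite{Holst}, were
applied to additive functionals by Janson \cite{J16}. Our martingale differences
are of the type introduced by Gordin \cite{Gordin}, and we use Hoeffding's
orthogonal decomposition \cite{Hoeffding}. We do not treat offspring
distributions with infinite variance.

Section~\ref{S:not} contains preliminaries and Section~\ref{S:mart} the general
martingale estimates. They are applied to the shape functional in
Section~\ref{S:shape}, to exponents on or near the imaginary axis in
Section~\ref{S:imag}, and to \eqref{neg} and Theorem~\ref{Tint} in
Section~\ref{S:neg}.

\section{Notation and preliminaries}\label{S:not}

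\subsection{General notation}
As in \cite{FJW}, we take $\xi$ to have span $1$, and $n$ is always large. Let
$p_k:=\P(\xi=k)$; note that $p_0>0$. We write $\br d:=d+2$ and $a_+:=\max(a,0)$,
and use $\wedge$ and $\vee$ for minimum and maximum. The order $p$ of a norm
$\|\cdot\|_p$ is at least $2$ unless it is shown explicitly. Positive constants
$C,c$ may depend on the law of $\xi$, on $p$, and on a bounded set in which
$\ga$ or $t$ varies. By dominated convergence,
\begin{equation}\label{nu}
 \nu_{n,p}:=\bigl(n\E(\br\xi\wedge\sqrt n)^p\bigr)^{1/p}\le C\sqrt n,
 \qquad \nu_{n,p}=o(\sqrt n)\quad\text{if }p>2.
\end{equation}
For martingale differences $M_j$ with respect to $(\cF_j)$, the inequalities of
Burkholder and Rosenthal \cite[Theorems 2.10 and 2.12]{HH} give
\begin{align}
 \Bigl\|\sum M_j\Bigr\|_p&\le C\Bigl(\sum\|M_j\|_p^2\Bigr)^{1/2},\label{Bu}\\
 \Bigl\|\sum M_j\Bigr\|_p&\le
 C\Bigl\|\sum\E[|M_j|^2\mid\cF_{j-1}]\Bigr\|_{p/2}^{1/2}
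 +C\Bigl(\sum\|M_j\|_p^p\Bigr)^{1/p}.\label{Ro}
\end{align}
Convergence of all moments will always be deduced from convergence in
distribution and boundedness in every $L^p$.

\subsection{The random walk}
Under $\P$, let $\xi_j$, $j\in\mathbb Z$, be independent copies of $\xi$. Put
$\cF_j:=\sigma(\xi_i:i\le j)$, $S_k:=\sum_{j=1}^k(\xi_j-1)$, and
\[
 \tau_i:=\min\Bigl\{k\ge1:\sum_{j=i}^{i+k-1}(\xi_j-1)=-1\Bigr\}.
\]
Then $\tau_i$ is distributed as $|\cT|$. Under $\P_n$, let
$(\xi_1,\dots,\xi_n)$ be conditioned on $S_n=-1$ and extended periodically. This
law is invariant under shifts. By the cycle lemma (see \cite{J16}), the multiset
$\{(\xi_i,\tau_i):1\le i\le n\}$ under $\P_n$ has the same law as
$\{(d_v,|\cT_{n,v}|):v\in\cT_n\}$, and we identify the two. We write $\E_n$ and
$\|\cdot\|_{n,p}$ for expectations and norms under $\P_n$.

The local limit theorem states that, uniformly in $x\in\mathbb Z$,
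\begin{equation}\label{LLT}
 \P(S_n=x)=(2\pi\gs^2n)^{-1/2}\bigl(e^{-x^2/(2\gs^2n)}+o(1)\bigr).
\end{equation}
The function $\kappa(\theta):=\log\E e^{-\theta(\xi-1)}$ is $C^2$ and strictly
convex on $[0,\infty)$, with $\kappa(0)=\kappa'(0)=0$ and $\kappa''(0)=\gs^2$.

\begin{lemma}\label{Ldom}
If $k\le2n/3$ and $G\ge0$ is a function of $\xi_1,\dots,\xi_k$, then
$\E_nG\le C\E\bigl[G\,(1\wedge e^{-S_k/\sqrt n})\bigr]$.
\end{lemma}

\begin{proof}
The relevant density is $\pi(-1-S_k)/\P(S_n=-1)$, where
$\pi(x):=\P(S_{n-k}=x)\le Cn^{-1/2}$. If $S_{n-k}=-x<0$, then one of the two
halves of this sum is at most $-x/2$. Since $n\kappa(2/\sqrt n)\le C$, Markov's
inequality bounds the probability of that by $Ce^{-x/\sqrt n}$. The other half
must then take a prescribed value. Hence
$\pi(-x)\le Cn^{-1/2}e^{-x/\sqrt n}$, and \eqref{LLT} completes the proof.
\end{proof}

\subsection{Sums over degrees}

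\begin{lemma}\label{Ldeg}
If $\E f(\xi)=0$, then
\[
 \Bigl\|\sum_vf(d_v)\Bigr\|_p\le
 Cn\E\Bigl[|f(\xi)|\Bigl(1\wedge\frac\xi{\sqrt n}\Bigr)\Bigr]
 +C\sum_{q\in\{2,p\}}\Bigl(n\E\bigl[|f(\xi)|^qe^{-\xi/\sqrt n}\bigr]\Bigr)^{1/q}.
\]
\end{lemma}

\begin{proof}
Split $\sum_1^nf(\xi_j)$ into two halves. By Lemma~\ref{Ldom} and
$n\kappa(1/\sqrt n)\le C$, it suffices to bound each half when the $\xi_j$ are
independent with law proportional to $p_de^{-d/\sqrt n}$. The mean of $f(\xi_j)$
is then at most $C\E[|f(\xi)|(1-e^{-\xi/\sqrt n})]$ in modulus. Apply \eqref{Ro}
to the centered sum.
\end{proof}

For a bounded function $G$ of $\xi_1,\dots,\xi_n$ we have
\begin{equation}\label{Fourier}
 \E_nG=\frac1{2\pi\P(S_n=-1)}\int_{-\pi}^\pi
 e^{\ii u}\E\bigl[Ge^{\ii uS_n}\bigr]\dd u .
\end{equation}
Given a real function $h$, let $\varphi(u):=\E e^{\ii h(\xi)+\ii u(\xi-1)}$.
Writing $1-|\varphi|^2$ in terms of two independent copies of $\xi$, and
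keeping the cases in which one of them is $0$, gives
\begin{equation}\label{delta}
 \delta(u):=1-|\varphi(u)|^2\ge
 p_0\E\bigl|e^{\ii(h(\xi)-h(0)+u\xi)}-1\bigr|^2.
\end{equation}
Keeping a single value $\xi=j\ge1$ with $p_j>0$, we obtain, uniformly in $h$,
\begin{equation}\label{deltaint}
 \int_{-\pi}^\pi e^{-x\delta(u)}\dd u\le Cx^{-1/2},\qquad x>0.
\end{equation}

\begin{lemma}\label{Lchar}
\textup{(i)} If $h_n$ are real functions with $\sqrt n\,h_n(d)\to0$ for each
$d$, then
$\E\exp\bigl(\ii\sum_vh_n(d_v)\bigr)=\bigl(\E e^{\ii h_n(\xi)}\bigr)^n+o(1)$.

\textup{(ii)} If $f$ is real, $\E f(\xi)=0$ and $\E f(\xi)^2<\infty$, then
$n^{-1/2}\sum_vf(d_v)$ converges in distribution to a centered, possibly
degenerate, normal variable.
\end{lemma}

\begin{proof}
In (ii), since $\sum_v(d_v-1)=-1$, we may subtract a multiple of $d-1$ from $f$
and assume $\E[\xi f(\xi)]=0$. We then take $h_n:=uf/\sqrt n$ for a fixed real
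$u$. In both cases let $\varphi_n,\delta_n$ correspond to $h_n$.

Keep in \eqref{delta} finitely many values of $\xi$ with greatest common divisor
$1$. This gives $\delta_n(x)\ge cx^2-C/n$ for $|x|\le\pi$. By \eqref{Fourier},
\eqref{LLT} and dominated convergence, it is therefore enough to show that, for
each fixed $x$,
\begin{equation}\label{fact}
 \varphi_n(x/\sqrt n)^n=\varphi_n(0)^ne^{-\gs^2x^2/2}+o(1).
\end{equation}
In (ii) this is the central limit theorem for the uncorrelated pair
$(f(\xi),\xi-1)$.

In (i), let $\eta_n:=\E|e^{\ii h_n(\xi)}-1|^2$. Passing to subsequences, we may
assume that $n\eta_n$ tends to infinity or is bounded. In the first case,
\eqref{delta} gives $\delta_n(x/\sqrt n)\ge c\eta_n-O(1/n)$ for each $x$, so
both sides of \eqref{fact} tend to $0$. In the second case, for any fixed $M$,
\begin{multline*}
 \bigl|\E\bigl[(e^{\ii h_n(\xi)}-1)(e^{\ii x(\xi-1)/\sqrt n}-1)\bigr]\bigr|\\
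 \le o(1/n)+|x|\bigl(\eta_n\E[\xi^2;\xi>M]/n\bigr)^{1/2}.
\end{multline*}
The left side is thus $o(1/n)$, and so
$\varphi_n(x/\sqrt n)=\varphi_n(0)-\gs^2x^2/(2n)+o(1/n)$. Since
$\varphi_n(0)\to1$, \eqref{fact} follows.
\end{proof}

\subsection{Laplace transforms}
The following are functions of $s>0$:
\[
 z:=e^{-s},\qquad y=e^{-\theta}:=\E z^{|\cT|},\qquad
 m:=1-z\Phi'(y),\qquad\lambda:=\theta y/m.
\]
The equation $y=z\Phi(y)$ shows that $s=\kappa(\theta)$ and
$m=\kappa'(\theta)$. Thus $m$ is increasing, $m\asymp\sqrt s\wedge1$, and
\begin{equation}\label{small}
 \theta\sim\sqrt{2s}/\gs,\qquad m\sim\gs^2\theta,\qquad\lambda\to\gs^{-2}
 \qquad\text{as }s\to0.
\end{equation}
Since $p_0z\le y\le z$, we have $\lambda\le C(1+s)e^{-s}$.

We also need that $\lambda$ has bounded variation on $(0,1]$. To see this, let
$L(\theta):=\E e^{-\theta\xi}\ge p_0$. The functions $L,L',L''$ are bounded and
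monotone, so $\kappa''=L''/L-(L'/L)^2$ has bounded variation. Hence so has
$m/\theta=\int_0^1\kappa''(u\theta)\dd u$, which is bounded away from $0$ for
$s\le1$.

Define
\[
 \psi_s(d):=\frac{zy^d-y}{m},\qquad \hpsi_s(d):=\psi_s(d)+\lambda(d-1).
\]
Both $\psi_s(\xi)$ and $\hpsi_s(\xi)$ have mean $0$. We have
$|zy^d-y|\le z\wedge(s+\theta d+\theta)$ and
$\hpsi_s(d)=(y/m)\bigl(e^{-s-\theta(d-1)}-1+\theta(d-1)\bigr)$, whence
\begin{align}
 |\psi_s(d)|&\le Ce^{-s}\bigl(\br d\wedge(1+s^{-1/2})\bigr),&&s>0,\label{psi1}\\
 |\hpsi_s(d)|&\le C\sqrt s\,\br d^2,&&0<s\le1.\label{psi2}
\end{align}
For $\Re\ga\le\frac14$ let
\[
 \Psi_\ga(d):=\int_0^\infty\hpsi_s(d)s^{-\ga}\dds,
 \qquad\Sigma_n(\ga):=\sum_{v\in\cT_n}\Psi_\ga(d_v).
\]
Thus $\Psi_0$ is the function $\Psi$ in \eqref{Psi}. Finally, put
\begin{equation}\label{omega}
 \omega(\ell):=\E\bigl[\br\xi^2(\log\br\xi\wedge\ell)^2\bigr]
 =\int_0^\ell2u\E\bigl[\br\xi^2;\br\xi>e^u\bigr]\dd u.
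\end{equation}
The integral shows that \eqref{T} implies $\omega(\ell)=o(\ell)$ as
$\ell\to\infty$.

\begin{lemma}\label{LPsi}
\eqref{Psiasy} holds. Let $\ga$ range over a bounded set with
$a:=\Re\ga\le\frac14$, and let $\ell:=\log n\wedge|\ga|^{-1}$. Then
$\E\Psi_\ga(\xi)=0$ and
\begin{align}
 |\Psi_\ga(d)|&\le C\br d^{1+2a_+}\bigl(\log\br d\wedge|\ga|^{-1}\bigr),
 \label{Psi1}\\
 \|\Sigma_n(\ga)\|_p&\le Cn^{a_+}\bigl(\sqrt{n\omega(\ell)}+\ell\nu_{n,p}\bigr)
 \le Cn^{a_++1/2}|\ga|^{-1}.\label{Psi2}
\end{align}
The term $\ell\nu_{n,p}$ may be omitted when $p=2$.
\end{lemma}

\begin{proof}
Use \eqref{psi2} for $s<\br d^{-2}$ and \eqref{psi1} for larger $s$. This gives
\[
 \Psi_\ga(d)=(d-1)\int_{\br d^{-2}}^1\lambda s^{-\ga}\dds
 +O\bigl(\br d^{1+2a_+}\bigr).
\]
The same estimates justify Fubini's theorem, so $\E\Psi_\ga(\xi)=0$. For
$\ga=0$ the integral is asymptotic to $2\gs^{-2}\log d$ by \eqref{small}. In
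general it is $O(\br d^{2a_+}\log\br d)$. It is also $O(\br d^{2a_+}/|\ga|)$, by
integration by parts and the bounded variation of $\lambda$. This proves
\eqref{Psiasy} and \eqref{Psi1}.

Considering $\br d\le\sqrt n$ and $\br d>\sqrt n$ separately, and using
$2a_+\le\frac12$, we see from \eqref{Psi1} that
\[
 |\Psi_\ga(d)|\le Cn^{a_+}\br d\,(\log\br d\wedge\ell)\,(1\vee\br d/\sqrt n).
\]
Insert this in Lemma~\ref{Ldeg}. The first term there is at most
$Cn^{a_++1/2}\E[\br\xi^2(\log\br\xi\wedge\ell)]$, which is
$O(n^{a_+}\sqrt{n\omega(\ell)})$ by the Cauchy--Schwarz inequality. The term
$q=2$ has the same bound, and the term $q=p$ is $O(n^{a_+}\ell\nu_{n,p})$. The
last inequality in \eqref{Psi2} follows from $\omega(\ell)\le C\ell^2$ and
\eqref{nu}.
\end{proof}

For a complex function $w$ on $(0,\infty)$ define
\begin{equation}\label{H}
 H_n(w):=\int_0^\infty\sum_{v\in\cT_n}
 \bigl(z^{|\cT_{n,v}|}-y-\hpsi_s(d_v)\bigr)w(s)\dds.
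\end{equation}
For integers $k\ge1$,
$\int_0^\infty(z^k-y)s^{-\ga-1}\dd s=\Gamma(-\ga)(k^\ga-\mu(\ga))$. This is
clear for $\Re\ga<0$, and extends to $\Re\ga<\frac12$ by analytic continuation.
Consequently, for $\ga\ne0$ with $\Re\ga\le\frac14$, and in the limit
$\ga\to0$,
\begin{align}
 \Gamma(-\ga)\bigl(X_n(\ga)-\mu(\ga)n\bigr)&=H_n(s^{-\ga})+\Sigma_n(\ga),
 \label{dec}\\
 -\bigl(X_n'(0)-\mu'n\bigr)&=H_n(1)+\Sigma_n(0).\label{dec0}
\end{align}

\section{A martingale approximation}\label{S:mart}

We study $H_n(w)$ in terms of the two quantities
\begin{align*}
 \wn w&:=\Bigl(\int_{1/n}^\infty|w(s)|^2e^{-s}\dds\Bigr)^{1/2},\\
 \eps_n(w)&:=\int_0^\infty\bigl((ns)^{1/2}\wedge(ns)^{-1/2}\bigr)
 e^{-s/2}|w(s)|\dds,
\end{align*}
which are assumed finite. The second one measures the weight given to subtrees
of size comparable to $n$. We work under $\P$ unless $\P_n$ is indicated.

\subsection{Ancestors}
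For $i\le j$, call $i$ an \emph{ancestor} of $j$ if $\tau_i>j-i$; this includes
$i=j$. Let $L_{ij}:=\sum_{l=i}^{j-1}(\xi_l-1)$, and define the
$\cF_{j-1}$-measurable variables
\[
 Z_j(s):=m\sum_{i\text{ ancestor of }j}z^{j-i}y^{L_{ij}},
 \qquad
 Y_j(s):=\sum_{i<j\text{ ancestor of }j}z^{j-i}.
\]
If $i$ is an ancestor of $j$, then
$\E[z^{\tau_i}\mid\cF_{j-1}]=z^{j-i}y^{L_{ij}+1}$ and
$\E[z^{\tau_i}\mid\cF_j]=z^{j-i+1}y^{L_{ij}+\xi_j}$. For the other $i\le j$,
both conditional expectations equal $z^{\tau_i}$. This gives the product formula
on which the proofs rest:
\begin{equation}\label{key}
 \sum_{i\le j}\bigl(\E[z^{\tau_i}\mid\cF_j]-\E[z^{\tau_i}\mid\cF_{j-1}]\bigr)
 =\psi_s(\xi_j)Z_j(s).
\end{equation}

Fix $j$ and drop it from the notation. The ancestors $j=i_0>i_1>\cdots$
correspond to the weak ascending ladder epochs of the walk $k\mapsto L_{j-k,j}$.
Hence the increments $(A_r,L_r)$ of $(j-i_r,L_{i_rj})$ are i.i.d. Moreover,
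$i=i_1$ exactly when $\xi_{i+1},\dots,\xi_{j-1}$ is the concatenation of the
depth-first degree sequences of $l$ complete trees, for some $0\le l<\xi_i$; and
then $L_1=\xi_i-1-l$. Therefore, for $0<x\le1$,
\begin{equation}\label{ladder}
 \E\bigl[z^{A_1}x^{L_1}\bigr]=z\sum_kp_k\sum_{l=0}^{k-1}y^lx^{k-1-l}
 =z\int_0^1\Phi'\bigl(uy+(1-u)x\bigr)\dd u .
\end{equation}
Let $W_r:=z^{A_r}y^{L_r}\in[0,1]$ and $\Pi_r:=W_1\cdots W_r$, with $\Pi_0:=1$.
Then $\E W_r=1-m$ and $Z=m\sum_{r\ge0}\Pi_r$. Thus
\begin{equation}\label{Zp}
 \E Z=1,\qquad\|Z\|_p\le m\sum_{r\ge0}(1-m)^{r/p}\le p.
\end{equation}
Similarly, $1-\E z^{A_1}=(1-z)/(1-y)\ge c\sqrt s$ for $s\le1$, while
$Y\le z/(1-z)$ always. Hence
\begin{equation}\label{Yp}
 \|Y(s)\|_p\le Cs^{-1/2}e^{-s/2},\qquad s>0.
\end{equation}
Write $\tZ:=Z-1$. The next lemma expresses the near orthogonality of different
scales.

\begin{lemma}\label{Lsq}
For any $g$ that is square integrable on $[1/n,1]$,
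\[
 \Bigl\|\int_{1/n}^1g(s)\tZ(s)\dds\Bigr\|_p
 \le C\Bigl(\int_{1/n}^1|g(s)|^2\dds\Bigr)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\cG_R:=\sigma((A_r,L_r):r\le R)$. We have
$Z=m\sum_{r<R}\Pi_r+\Pi_RZ^*$, where $Z^*$ is a copy of $Z$ independent of
$\cG_R$. Since $\E(1-\Pi_R)^p\le\E(1-\Pi_R)\le mR$ and $\E\Pi_R^p\le e^{-mR}$,
it follows that
\[
 \bigl\|\E[\tZ\mid\cG_R]\bigr\|_p\le mR+(mR)^{1/p},\qquad
 \bigl\|\tZ-\E[\tZ\mid\cG_R]\bigr\|_p\le Ce^{-mR/p}.
\]
Let $\Delta_k(s)$, $k\ge0$, be the martingale differences of $\tZ(s)$ along
$(\cG_{2^k})_{k\ge0}$, with $\Delta_0:=\E[\tZ\mid\cG_1]$. Since
$m\asymp\sqrt s$ for $s\le1$,
\[
 \|\Delta_k(s)\|_p\le Ce_k(s),\qquad
 e_k(s):=\bigl(2^k\sqrt s\wedge(2^k\sqrt s)^{-1}\bigr)^{1/p}.
\]
Both $\sum_ke_k(s)$ and $\int_0^1e_k(s)\dd s/s$ are bounded. By \eqref{Bu} and
the inequalities of Minkowski and Cauchy--Schwarz, the square of the norm in the
statement is at most
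\[
 C\sum_k\Bigl(\int|g|e_k\dds\Bigr)^2\le C\sum_k\int|g|^2e_k\dds
 \le C\int|g|^2\dds.\qedhere
\]
\end{proof}

\subsection{Moments}
Define the stationary martingale differences
\[
 M_j=M_j(w):=\int_{1/n}^\infty\psi_s(\xi_j)\tZ_j(s)w(s)\dds,
\]
and the bilinear form $Q_n(w,w'):=\E[M_1(w)M_1(w')]$. For an interval $I$ of
integers let
\[
 M_I:=\sum_{j\in I}M_j,\qquad V_I:=\E[M_I\mid\xi_j,\ j\in I].
\]
We have $\E[M_i\mid\xi_j]=0$ for all $i,j$. For $i\ne j$ this follows from
$\E\psi_s(\xi)=0$, and for $i=j$ from $\E\tZ_j=0$. Hence
\begin{equation}\label{orth}
 \E[V_I\mid\xi_j]=0,\qquad j\in I.
\end{equation}

\begin{lemma}\label{Lblock}
Partition $\{1,\dots,n\}$ into intervals $I_1,\dots,I_K$ of length at most
$2n/3$, and let $I$ be one of them. Then, with $C$ independent of $K$ and $w$,
\begin{align}
 \|V_I\|_p\le\|M_I\|_p&\le C\bigl(\sqrt{|I|}+\nu_{n,p}\bigr)\wn w,\label{b1}\\
 \|V_I-M_I\|_p&\le C\sqrt n\,\eps_n(w),\label{b2}\\
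 \Bigl\|H_n(w)-\sum_{l=1}^KV_{I_l}\Bigr\|_{n,p}&\le CK\sqrt n\,\eps_n(w).
 \label{b3}
\end{align}
Consequently,
\begin{equation}\label{Hp}
 \|H_n(w)\|_p\le C\sqrt n\bigl(\wn w+\eps_n(w)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $M_j[d]$ be $M_j$ with $\xi_j$ replaced by $d$; it is
$\cF_{j-1}$-measurable. By \eqref{psi1}, Lemma~\ref{Lsq} for $s\le1$, and
\eqref{Zp} for $s>1$,
\[
 \|M_j[d]\|_p\le C(\br d\wedge\sqrt n)\wn w.
\]
Thus $n^{1/p}\|M_j\|_p\le C\nu_{n,p}\wn w$. Also,
$\E[|M_j|^2\mid\cF_{j-1}]=\sum_dp_d|M_j[d]|^2$ has $L^{p/2}$ norm at most
$C\wn w^2$. Now \eqref{Ro} gives \eqref{b1}.

For the rest we may take $I=\{1,\dots,k\}$. Let
\[
 U_I(s):=\sum_{i\in I}\bigl(\E[z^{\tau_i}\mid\cF_k]-y-\psi_s(\xi_i)\bigr),
 \qquad U_I:=\int_{1/n}^\infty U_I(s)w(s)\dds.
\]
These are functions of $\xi_1,\dots,\xi_k$ only. Summing \eqref{key} over
$j\in I$ gives
\[
 \sum_{j\in I}\psi_s(\xi_j)\tZ_j(s)-U_I(s)
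 =\sum_{i\le0}\bigl(\E[z^{\tau_i}\mid\cF_k]-\E[z^{\tau_i}\mid\cF_0]\bigr).
\]
Only ancestors of $1$ contribute to the right side, and for them both
conditional expectations lie in $[0,z^{1-i}]$. So the right side has modulus at
most $Y_1(s)$. By \eqref{Yp}, $\|M_I-U_I\|_p\le C\sqrt n\,\eps_n(w)$. Taking the
conditional expectation gives the same bound for $\|V_I-U_I\|_p$, and \eqref{b2}
follows.

Now consider the periodic sequence under $\P_n$, keeping $U_I$ and $V_I$ as the
same functions of $\xi_1,\dots,\xi_k$. For $i\in I$, the $i$th term of $U_I(s)$
equals $z^{\tau_i}-y-\psi_s(\xi_i)$ unless $i$ is an ancestor of $k+1$, in which
case the two differ by at most $z^{k+1-i}$. The sum of these error bounds is a
function of $\xi_1,\dots,\xi_k$, and under $\P$ it is at most $Y_{k+1}(s)$.
Lemma~\ref{Ldom}, applied to this sum and to $V_I-U_I$, yields
\[
 \Bigl\|\int_{1/n}^\infty\sum_{i\in I}\bigl(z^{\tau_i}-y-\psi_s(\xi_i)\bigr)
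 w(s)\dds-V_I\Bigr\|_{n,p}\le C\sqrt n\,\eps_n(w).
\]
Sum over the intervals. Since
$\sum_v\hpsi_s(d_v)=\sum_v\psi_s(d_v)-\lambda$ and
$\lambda\le Cs^{-1/2}e^{-s/2}$, this accounts for the part $s>1/n$ of
\eqref{H}, with an error as in \eqref{b3}.

For $s\le1/n$, \eqref{psi2} shows that the sum over $v$ in \eqref{H} has modulus
at most
\[
 s\sum_v|\cT_{n,v}|+C\sqrt s\sum_v\br{d_v}^2.
\]
The first sum is at most $n$ times one plus the height of $\cT_n$. Under
\eqref{stand}, the height exceeds $x$ with probability at most $Ce^{-cx^2/n}$
\cite[Theorem 1.2]{ADJ}, so this sum has $L^p$ norm $O(n^{3/2})$. The second sum
has $L^p$ norm $O(n)$, by Lemma~\ref{Ldeg} with $f(d)=\br d^2-\E\br\xi^2$. Hence
the integrand has norm $O(n\sqrt s\,|w(s)|)$, and the part $s\le1/n$ contributes
$O(\sqrt n\,\eps_n(w))$. This proves \eqref{b3}.

Finally, \eqref{Hp} follows from \eqref{b3} with $K=2$, Lemma~\ref{Ldom},
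\eqref{b1} and \eqref{nu}.
\end{proof}

\subsection{Asymptotic normality}
We next show that $H_n$ is asymptotically normal and asymptotically independent
of every sum over the degrees.

\begin{lemma}\label{LCLT}
Let $w_n$ be real, with $\wn{w_n}=O(1)$ and $\eps_n(w_n)\to0$, and put
$q_n:=Q_n(w_n,w_n)$. Then, for arbitrary real functions $h_n$,
\[
 \E\exp\Bigl(\ii\frac{H_n(w_n)}{\sqrt n}+\ii\sum_vh_n(d_v)\Bigr)
 =e^{-q_n/2}\E\exp\Bigl(\ii\sum_vh_n(d_v)\Bigr)+o(1).
\]
\end{lemma}

\begin{proof}
Fix a large $K$ and use intervals $I_l$ of lengths
$k_l\in\{\lfloor n/K\rfloor,\lceil n/K\rceil\}$. In this proof $n$ is large
depending on $K$, but constants do not depend on $K$, $h_n$, or the variable $u$
below. The variables $g_l:=V_{I_l}/\sqrt n$ are independent under $\P$. We have
$\E M_{I_l}^2=k_lq_n$ and $q_n=O(1)$. So, by \eqref{b1}, \eqref{b2} and
\eqref{nu},
\begin{equation}\label{g}
 \|g_l\|_4\le CK^{-1/2},\qquad|\E g_l^2-q_n/K|\le K^{-2}.
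\end{equation}
By \eqref{b3}, and Lemma~\ref{Ldom} applied to $g_K$, we may replace
$H_n(w_n)/\sqrt n$ by $\sum_{l<K}g_l$ at a cost $O(K^{-1/2})$.

Let $\varphi=\varphi(u)$ and $\delta=\delta(u)$ be as in \eqref{delta} with
$h=h_n$, and put $x:=1\wedge(n\delta/K)$. Write
\[
 R_l:=\prod_{j\in I_l}e^{\ii h_n(\xi_j)+\ii u(\xi_j-1)}
 =\prod_{j\in I_l}(\varphi+\eta_j),
\]
where the $\eta_j$ are independent, $\E\eta_j=0$ and $\E|\eta_j|^2=\delta$.
Expanding the last product gives orthogonal terms. Since $|\varphi|^2=1-\delta$,
the terms containing at least $r$ factors $\eta_j$ have total squared $L^2$ norm
\[
 \P\bigl(\operatorname{Bi}(k_l,\delta)\ge r\bigr)\le1\wedge(k_l\delta)^r
 \le(2x)^r.
\]
By \eqref{orth}, $g_l$ is orthogonal to the terms with fewer than two such
factors. Hence, using \eqref{g},
\begin{gather*}
 |\E g_lR_l|\le CK^{-1/2}x,\\
 \bigl|\E g_l^2R_l-\varphi^{k_l}\E g_l^2\bigr|\le CK^{-1}\sqrt x
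 \le C(K^{-3/2}+K^{-1/2}x).
\end{gather*}
A Taylor expansion of $e^{\ii g_l}$, with $\E|g_l|^3\le CK^{-3/2}$, now gives
\[
 \bigl|\E e^{\ii g_l}R_l-e^{-q_n/(2K)}\varphi^{k_l}\bigr|
 \le C(K^{-3/2}+K^{-1/2}x).
\]
Moreover, $|\varphi|^{k_l}\le e^{-n\delta/(4K)}\le e^{-x/4}$. Thus, if $K$ is
large, both terms on the left have modulus at most $e^{-x/8+1/K}$. Comparing the
products one factor at a time, we obtain
\begin{align*}
 &\Bigl|\varphi^{k_K}\prod_{l<K}\E e^{\ii g_l}R_l
 -e^{-q_n(1-1/K)/2}\varphi^n\Bigr|\\
 &\qquad\le CK^{-1/2}(1+Kx)e^{-Kx/8}e^{-n\delta/(4K)}\\
 &\qquad\le CK^{-1/2}\bigl(e^{-n\delta/16}+e^{-K/16}e^{-n\delta/(4K)}\bigr).
\end{align*}
By \eqref{deltaint}, the integral of this over $u\in[-\pi,\pi]$ is
$O(K^{-1/2}n^{-1/2})$. By \eqref{Fourier} and \eqref{LLT}, the error term in the
statement is therefore at most $CK^{-1/2}$ for all large $n$. Since $K$ is
arbitrary, the lemma follows.
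\end{proof}

\subsection{The variance}
Since $\xi_1$ is independent of $Z_1$,
\begin{equation}\label{Q}
 Q_n(w,w')=\int_{1/n}^\infty\!\int_{1/n}^\infty\gamma(s,s')w(s)w'(s')
 \dds\,\frac{\mathrm ds'}{s'},
\end{equation}
where $\gamma(s,s'):=\E[\psi_s(\xi)\psi_{s'}(\xi)]\,\E[\tZ(s)\tZ(s')]$.

\begin{lemma}\label{Lker}
We have
\begin{equation}\label{ker}
 |\gamma(s,s')|\le Ce^{-(s+s')/2}\Bigl(\frac s{s'}\wedge\frac{s'}s\Bigr)^{1/2}.
\end{equation}
For fixed $x>0$, $\gamma(s,xs)\to\gs^{-2}r(x)$ as $s\to0$, where
\[
 r(x):=\frac{1+\sqrt x-\sqrt{1+x}}{1+\sqrt x+\sqrt{1+x}}.
\]
The function $\rho(t):=\int_0^\infty r(x)x^{\ii t-1}\dd x$ is even, and
\begin{equation}\label{rho}
 \rho(0)=4(1-\log2),\qquad
 \rho(t)=\pi^{-1/2}\Re\bigl[\Gamma(-\ii t)\Gamma(\ii t-\tfrac12)\bigr]
 \quad(t\ne0).
\end{equation}
\end{lemma}

\begin{proof}
Let $W:=W_1$, and use primes for quantities evaluated at $s'$. We have
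$\tZ=W-\E W+W\tZ^*$, where $\tZ^*$ is a copy of $\tZ$ independent of
$(A_1,L_1)$. Hence
\[
 \E[\tZ\tZ']=\frac{\Cov(W,W')}{1-\E WW'}.
\]
The denominator is at least $m\vee m'$. The numerator equals
$\E[(1-W)(1-W')]-mm'$, so its modulus is at most $m\wedge m'$. Also
$|\E\psi_s(\xi)\psi_{s'}(\xi)|\le Ce^{-s-s'}$ by \eqref{psi1}. Since
$m\asymp\sqrt s\wedge1$, \eqref{ker} follows.

Let $s'=xs$ and $s\to0$. Then $\psi_s(d)\to-(d-1)/\gs^2$, so
$\E\psi_s(\xi)\psi_{s'}(\xi)\to\gs^{-2}$ by dominated convergence. Apply
\eqref{ladder} at the point $s+s'$, with $yy'$ as its second argument. Since
$1-\Phi'(u)\sim\gs^2(1-u)$ as $u\nearrow1$, \eqref{small} gives
\[
 1-\E WW'\sim\tfrac12\gs^2\theta\bigl(1+\sqrt x+\sqrt{1+x}\bigr),\qquad
 1-\E W\E W'\sim\gs^2\theta(1+\sqrt x).
\]
Thus $\E[\tZ\tZ']\to r(x)$.

Finally, $r(x)=f(x)+f(1/x)-1$ with $f(x):=1+\sqrt x-\sqrt{1+x}$; in particular
$\rho$ is even. From
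$f'(x)=(2\sqrt\pi)^{-1}\int_0^\infty e^{-xu}(1-e^{-u})u^{-1/2}\dd u$ we get
\[
 J(\gb):=\int_0^\infty f'(x)x^\gb\dd x
 =-\frac{\Gamma(1+\gb)\Gamma(-\frac12-\gb)}{2\sqrt\pi},
 \qquad|\Re\gb|<\tfrac12.
\]
Integration by parts gives $\rho(t)=(J(-\ii t)-J(\ii t))/(\ii t)$, which is
\eqref{rho} for $t\ne0$. Letting $t\to0$ gives
\[
 \rho(0)=-2J'(0)
 =2\frac{\Gamma'(-\frac12)}{\Gamma(-\frac12)}-2\Gamma'(1)=4(1-\log2).\qedhere
\]
\end{proof}

We shall use the following elementary facts. If $b_n\to0$ is real, then
$\Lambda_n(\pm b_n)\to\infty$. Since $\Lambda_n(b)=n^b\Lambda_n(-b)$, it follows
that
\begin{equation}\label{Lam}
 1+n^{b_n}=o\bigl(\Lambda_n(b_n)\bigr).
\end{equation}

\begin{lemma}\label{Lpow}
Let $\ga_n\to\ii t$ and $\gb_n\to\ii t'$, where $t,t'\in\mathbb R$, and let
\[
 w_n(s):=\frac{s^{-\ga_n}}{\sqrt{\Lambda_n(2\Re\ga_n)}},\qquad
 w_n'(s):=\frac{s^{-\gb_n}}{\sqrt{\Lambda_n(2\Re\gb_n)}}.
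\]
Then $\wn{w_n}=O(1)$ and $\eps_n(w_n)\to0$. Moreover,
$Q_n(w_n,\overline{w_n})\to\gs^{-2}\rho(t)$, and $Q_n(w_n,w_n')\to0$ if
$t+t'\ne0$.
\end{lemma}

\begin{proof}
The first bound is clear. The second follows from
$\eps_n(s^{-\ga_n})\le Cn^{\Re\ga_n}$ and \eqref{Lam}. Substituting $s'=xs$ in
\eqref{Q} gives
\begin{gather*}
 Q_n(s^{-\ga_n},s^{-\gb_n})=\int_{1/n}^\infty s^{-\ga_n-\gb_n}\rho_n(s)\dds,\\
 \rho_n(s):=\int_{1/(ns)}^\infty\gamma(s,xs)x^{-\gb_n-1}\dd x.
\end{gather*}
By Lemma~\ref{Lker}, $|\rho_n(s)|\le Ce^{-s/2}$, and
$\rho_n(s_n)\to\gs^{-2}\rho(t')$ whenever $s_n\to0$ and $ns_n\to\infty$. Let
$b_n:=\Re(\ga_n+\gb_n)$. For fixed $M$, the ranges $s<M/n$ and $s>1/M$
contribute $O(1+n^{b_n})$. Using \eqref{Lam} and then letting $M\to\infty$, we
find
\[
 Q_n(s^{-\ga_n},s^{-\gb_n})
 =\gs^{-2}\rho(t')\Lambda_n(\ga_n+\gb_n)+o\bigl(\Lambda_n(b_n)\bigr).
\]
The choice $\gb_n=\overline{\ga_n}$ gives the first limit. If $t+t'\ne0$, then
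$|\Lambda_n(\ga_n+\gb_n)|\le C(1+n^{b_n})=o(\Lambda_n(b_n))$. Since
$\Lambda_n(b_n)^2\le\Lambda_n(2\Re\ga_n)\Lambda_n(2\Re\gb_n)$ by the
Cauchy--Schwarz inequality, the second limit follows.
\end{proof}

\section{The shape functional}\label{S:shape}

In this section $\Sigma_n:=\Sigma_n(0)=\sum_v\Psi(d_v)$.

\subsection{The general limit law}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
By \eqref{dec0}, the numerator in \eqref{main1} is $-H_n(1)$.
Lemma~\ref{Lpow} with $\ga_n=0$, together with \eqref{rho}, gives
$Q_n(1,1)\sim\varsigma^2\log n$. Lemma~\ref{LCLT} with $h_n=0$ now gives
\eqref{main1}, and \eqref{Hp} gives boundedness in every $L^p$.

For \eqref{main2}, apply Lemma~\ref{LCLT} with the constant weight
$w_n=-u\sqrt n/B_n$ and with $h_n=-u\Psi/B_n$. Then apply
Lemma~\ref{Lchar}(i).
\end{proof}

\subsection{The sharp conditions}

\begin{proof}[Proof of Theorem~\ref{Tsharp}]
Let $B_n:=\sqrt{n\log n}$.

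(i) If \eqref{T} holds, then $\omega(\log n)=o(\log n)$, so
$\|\Sigma_n\|_2=o(B_n)$ by Lemma~\ref{LPsi}. Hence \eqref{main1} gives
\eqref{shape} with convergence of two moments.

Conversely, suppose that \eqref{shape} holds with some centering. Taking moduli
in \eqref{main2} gives $|\E e^{-\ii\Psi(\xi)/B_n}|^n\to1$. By \eqref{delta},
\[
 n\E\bigl|e^{\ii(\Psi(\xi)-\Psi(0))/B_n}-1\bigr|^2\to0.
\]
On the event $\xi\le n^{1/3}$ we have $|\Psi(\xi)-\Psi(0)|\le B_n$. Restricting
to this event and using \eqref{Psiasy}, we obtain
$\E[\xi^2\log^2\xi;1\le\xi\le x]=o(\log x)$. Hence
$\E[\xi^2;x<\xi\le x^2]=o(1/\log x)$. Summing this over $x,x^2,x^4,\dots$ gives
\eqref{T}.

(ii) Suppose that \eqref{T} and \eqref{Tp} hold. Since $p>2$,
\[
 \E(\br\xi\wedge x)^p=\int_0^xpu^{p-1}\P(\br\xi>u)\dd u
 =o\bigl(x^{p-2}(\log x)^{-p/2}\bigr).
\]
Thus $\nu_{n,p}\log n=o(B_n)$, and $\|\Sigma_n\|_p=o(B_n)$ by \eqref{Psi2}. The
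claim follows from \eqref{main1}.

Conversely, suppose that \eqref{shape} holds with convergence of the $p$th
absolute moment. Then \eqref{T} holds by (i), so $\Sigma_n/B_n\to0$ in
probability. The variables $|X_n'(0)-\mu'n|^p/B_n^p$ are uniformly integrable,
and by Theorem~\ref{Tmain} so are the variables $|\Sigma_n/B_n|^p$. Hence
\begin{equation}\label{upper}
 \E|\Sigma_n|^p=o\bigl((n\log n)^{p/2}\bigr).
\end{equation}

Let $\sqrt n<d\le2\sqrt n$ with $p_d>0$. By \eqref{LLT},
$\P(S_{n-1}=-d)\ge cn^{-1/2}$. Therefore $\P_n(\xi_1=d)\ge cp_d$. Moreover,
under $\P_n(\,\cdot\mid\xi_1=d)$, each half of $(\xi_2,\dots,\xi_n)$ has density
at most $C$ with respect to its law under $\P$. Finite variance and
\eqref{Psiasy} give $n\P(\xi>\sqrt n)\to0$ and
\[
 \E[\Psi(\xi)^2;\xi\le\sqrt n]=o(\log^2n),\qquad
 n\E[|\Psi(\xi)|;\xi>\sqrt n]=o(\sqrt n\log n).
\]
So, under $\P$, the sum of $\Psi(\xi_j)$ over either half is
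$o(\sqrt n\log n)$ in probability, by Chebyshev's inequality. As
$\Psi(d)\ge c\sqrt n\log n$, we conclude that
\[
 \P_n\Bigl(\max_{2\le j\le n}\xi_j\le\sqrt n,\ \Sigma_n\ge c\sqrt n\log n
 \Bigm|\xi_1=d\Bigr)\ge\tfrac12.
\]
The $n$ possible positions of the single large degree give disjoint events.
Hence, with $\pi_n:=\P(\sqrt n<\xi\le2\sqrt n)$,
\[
 \E|\Sigma_n|^p\ge cn\pi_n(\sqrt n\log n)^p.
\]
By \eqref{upper}, $n\pi_n=o((\log n)^{-p/2})$. Summing $\pi_n$ over
$n,4n,16n,\dots$ gives \eqref{Tp}.

(iii) Condition \eqref{Tp} holds for every $p>2$ if and only if all the stated
logarithmic moments are finite, and then \eqref{T} holds too.
\end{proof}

\subsection{Other normalizations}

\begin{proof}[Proof of Theorem~\ref{Tnormal}]
Let $\eta$ be symmetric and independent of $\xi$, with
$\P(|\eta|>x)=1\wedge(\varsigma/x)^2$. Then
$\E[\eta^2;|\eta|\le x]\sim2\varsigma^2\log x$. So the sum of $n$ independent
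copies of $\eta$, divided by $\sqrt{n\log n}$, converges to $N(0,\varsigma^2)$.
Let $\Xi:=\eta-\Psi(\xi)$. For $B_n\ge c\sqrt{n\log n}$, \eqref{main2} becomes
\begin{equation}\label{Xi}
 \E e^{\ii u(X_n'(0)-\mu'n)/B_n}=\bigl(\E e^{\ii u\Xi/B_n}\bigr)^n+o(1).
\end{equation}
When $B_n=\sqrt{n\log n}$, both sides have modulus at most
$e^{-\varsigma^2u^2/2}+o(1)$. Thus any normalization that gives a limit law,
either for $X_n'(0)$ or for sums of copies of $\Xi$, must satisfy
$B_n\ge c\sqrt{n\log n}$. By \eqref{Xi}, $X_n'(0)$ is therefore asymptotically
normal if and only if $\Xi$ is in the domain of attraction of the normal law. By
the classical criterion \cite[Section XVII.5]{Feller}, this means that
$x^2\P(|\Xi|>x)=o(\E[\Xi^2\wedge x^2])$.

For large $x$, independence gives
\begin{gather*}
 \E[\Xi^2\wedge x^2]\asymp\log x+\E[\Psi(\xi)^2\wedge x^2],\\
 c\P(|\Psi(\xi)|>2x)\le\P(|\Xi|>x)\le Cx^{-2}+\P(|\Psi(\xi)|>x/2).
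\end{gather*}
The right side of the first line changes by a bounded factor when $x$ is
doubled. So the criterion is equivalent to
\[
 x^2\P(|\Psi(\xi)|>x)=o\bigl(\log x+\E[\Psi(\xi)^2\wedge x^2]\bigr).
\]
For the same reason, and by \eqref{Psiasy}, we may replace $|\Psi(\xi)|$ here by
$\xi\log\br\xi$. Substituting $x\log(x+2)$ for $x$ then gives \eqref{N}.

For the example, let $D_k:=2^{2^{k^2}}$ and $n_k:=k^2D_k^2$ for $k\ge1$. Put
$\P(\xi=D_k)=1/n_k$, and distribute the remaining mass on $\{0,1\}$ so that
$\E\xi=1$. This is possible, with $p_1>0$, because $\sum_kD_k/n_k<1$. Clearly
$\E\xi^2<\infty$. Take $n=n_k$ and $B_n:=\Psi(D_k)\asymp D_k\log D_k$. As
$k\to\infty$,
\begin{gather*}
 \frac{n\log n}{B_n^2}\le\frac{Ck^2}{\log D_k}\to0,\\
 \frac{n\E[\Psi(\xi)^2;\xi<D_k]}{B_n^2}
 \le Ck^2\Bigl(\frac{\log D_{k-1}}{\log D_k}\Bigr)^2\to0,\\
 n\E[|\Psi(\xi)|;\xi>D_k]\le Cn_k\frac{\log D_{k+1}}{D_{k+1}}\to0.
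\end{gather*}
Since $\E\Psi(\xi)=0$, it follows that
\[
 n\bigl(\E e^{-\ii u\Psi(\xi)/B_n}-1\bigr)\to e^{-\ii u}-1+\ii u.
\]
By \eqref{main2}, $(X_{n_k}'(0)-\mu'n_k)/\Psi(D_k)\dto1-\operatorname{Po}(1)$.
By the convergence of types theorem, no normalization then gives a normal limit.
\end{proof}

\section{Imaginary and nearly imaginary powers}\label{S:imag}

\begin{proof}[Proof of Theorem~\ref{Twindow}]
(i) Let $w_n$ be as in Lemma~\ref{Lpow}. The functional $H_n$ is linear, and it
is real for real weights. We may thus apply Lemma~\ref{LCLT}, with $h_n=0$, to
real linear combinations of the real and imaginary parts of $w_n$. By
Lemma~\ref{Lpow}, $H_n(w_n)/\sqrt n$ converges to a centered complex normal
variable $\zeta$ with $\E\zeta^2=0$ and $\E|\zeta|^2=\gs^{-2}\rho(t)$. It is
bounded in every $L^p$ by \eqref{Hp}. For several sequences with distinct limits
$t>0$, all the cross covariances tend to $0$ by Lemma~\ref{Lpow}, so the same
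argument gives joint convergence to independent limits.

By \eqref{Psi2} and \eqref{Lam},
\[
 \|\Sigma_n(\ga_n)\|_p\le Cn^{(a_n)_++1/2}
 =o\Bigl(\sqrt{n\Lambda_n(2a_n)}\Bigr).
\]
The result now follows from \eqref{dec}, because $\Gamma(-\ga_n)\to\Gamma(-\ii t)$
and, by \eqref{rho}, $\gs^{-2}\rho(t)/|\Gamma(-\ii t)|^2$ equals \eqref{zeta}.

(ii) In the same way, $H_n(w_n)/\sqrt n\dto N(0,\varsigma^2)$, with $w_n$ now
real. Let $\ell_n:=\log n\wedge|a_n|^{-1}$, which tends to infinity. We have
\[
 \Lambda_n(2a_n)=n^{2(a_n)_+}\Lambda_n(-2|a_n|)\asymp n^{2(a_n)_+}\ell_n.
\]
By \eqref{T}, $\omega(\ell_n)=o(\ell_n)$. So Lemma~\ref{LPsi} gives
$\|\Sigma_n(a_n)\|_2^2=o(n\Lambda_n(2a_n))$. Now use \eqref{dec} and
$\Gamma(-a_n)\sim-1/a_n$.
\end{proof}

Taking $\ga_n=\ii t$ in (i) proves \eqref{imag}, with all moments. It also
extends the joint convergence in \cite[Theorem 4.2]{FJW} to every $\xi$
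satisfying \eqref{stand}. The positivity of \eqref{zeta} is a statement about
the Gamma function only, and is proved in \cite[Theorem D.1]{FJ} as corrected in
\cite[Appendix D]{FJW}.

\section{Negative real part, and the integrated process}\label{S:neg}

In the two remaining cases the weight is square integrable, and both terms of
the decomposition are of order $\sqrt n$.

\begin{lemma}\label{Lfixed}
Let $w$ and $f$ be fixed complex functions such that
\[
 \int_0^\infty|w(s)|^2e^{-s}\dds<\infty,\quad\eps_n(w)\to0,\quad
 \E f(\xi)=0,\quad|f(d)|\le C\br d.
\]
Then $n^{-1/2}\bigl(H_n(w)+\sum_vf(d_v)\bigr)$ converges, with all moments, to a
centered complex normal variable. For finitely many pairs $(w,f)$ the
convergence is joint, and the limit is jointly normal.
\end{lemma}

\begin{proof}
By the Cram\'er--Wold device it suffices to consider one real pair. By
\eqref{ker} and the Cauchy--Schwarz inequality, the integral \eqref{Q} converges
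absolutely over $(0,\infty)^2$. Hence $Q_n(w,w)$ has a finite limit. Convergence
in distribution follows from Lemmas~\ref{LCLT} and \ref{Lchar}(ii). Boundedness
in $L^p$ follows from \eqref{Hp} and Lemma~\ref{Ldeg}.
\end{proof}

The next lemma is a slight extension of the argument in
\cite[Lemma 5.3 and the proof of Theorem 1.5]{FJW}.

\begin{lemma}\label{Lpos}
Let $F(T):=\sum_{v\in T}b_{|T_v|}$, where the complex sequence $(b_k)$ is not
eventually constant. Then $\liminf_{n\to\infty}n^{-1}\Var F(\cT_n)>0$.
\end{lemma}

\begin{proof}
Choose $j\ge2$ with $p_j>0$. Choose a possible value $T$ of $\cT$ whose size $l$
satisfies $b_{j+l}\ne b_{j+1}$; this can be done since all large sizes occur.
Form a tree whose root has $j$ branches: a star with $j$ leaves, a copy of $T$,
and $j-2$ single vertices. Interchanging $T$ with a leaf of the star preserves
the degrees and changes $F$ by $b_{j+l}-b_{j+1}$. Thus $\Var F(\cT_k)>0$, where
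$k$ is the size of these two trees.

Let $N$ be the number of fringe subtrees of size $k$ in $\cT_n$. Given their
positions and the rest of the tree, they are independent copies of $\cT_k$. So
$\Var F(\cT_n)\ge\E N\cdot\Var F(\cT_k)$. Finally, by \eqref{LLT},
\[
 \E N=n\P(|\cT|=k)\frac{\P(S_{n-k}=0)}{\P(S_n=-1)}\sim n\P(|\cT|=k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Ttrue}]
We proved \eqref{imag} in Section~\ref{S:imag}. Let $\Re\ga<0$. Then
$w=s^{-\ga}$ and $f=\Psi_\ga$ satisfy the assumptions of Lemma~\ref{Lfixed}, by
dominated convergence and Lemma~\ref{LPsi}. So \eqref{dec} gives \eqref{neg}
with all moments. The limit has positive variance by Lemma~\ref{Lpos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tint}]
Let $I_n^*(t):=n^{-1/2}\int_0^t(X_n(\ii u)-\mu(\ii u)n)\dd u$, so that
$I_n=I_n^*-\E I_n^*$. By \eqref{dec},
$I_n^*(t)=n^{-1/2}\bigl(H_n(w_t)+\sum_vf_t(d_v)\bigr)$, where
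\[
 w_t(s):=\int_0^t\frac{s^{-\ii u}}{\Gamma(-\ii u)}\dd u,\qquad
 f_t(d):=\int_0^t\frac{\Psi_{\ii u}(d)}{\Gamma(-\ii u)}\dd u.
\]
Let $t,t'$ range over a bounded interval containing $0$, and put $h:=|t-t'|$.
The function $1/\Gamma$ is entire, so integration by parts gives
\[
 |w_t(s)-w_{t'}(s)|\le C\bigl(h\wedge|\log s|^{-1}\bigr).
\]
It follows that
\[
 \int_0^\infty|w_t-w_{t'}|^2e^{-s}\dds\le Ch,\qquad
 \eps_n(w_t-w_{t'})\le Ch,\qquad\eps_n(w_t)\to0.
\]
Since $|1/\Gamma(-\ii u)|\le C|u|$, Lemma~\ref{LPsi} gives $\E f_t(\xi)=0$ and
$|f_t(d)-f_{t'}(d)|\le Ch\br d$.

By Lemma~\ref{Lfixed}, the finite-dimensional distributions of $I_n^*$ converge,
with all moments, to those of a centered Gaussian process. In particular
$\E I_n^*(t)\to0$, so the same is true of $I_n$. Furthermore, \eqref{Hp} and
Lemma~\ref{Ldeg} give, for every $p$,
\[
 \|I_n(t)-I_n(t')\|_p\le2\|I_n^*(t)-I_n^*(t')\|_p\le Ch^{1/2}.
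\]
Kolmogorov's criterion now yields tightness, and the H\"older continuity of the
limit.

Finally, let $t\ne0$. The toll of $\int_0^tX_n(\ii u)\dd u$ is
$b_k=(k^{\ii t}-1)/(\ii\log k)$ for $k\ge2$. This sequence tends to $0$ and is
not eventually $0$. Hence $\E|I(t)|^2>0$ by Lemma~\ref{Lpos}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADJ}
L. Addario-Berry, L. Devroye and S. Janson,
Sub-Gaussian tail bounds for the width and height of conditioned Galton--Watson
trees. \emph{Ann. Probab.} \textbf{41} (2013), 1072--1087.

\bibitem{CES}
S. Caracciolo, V. Erba and A. Sportiello,
The $p$-Airy distribution. Preprint, 2020.

\bibitem{Feller}
W. Feller, \emph{An Introduction to Probability Theory and its Applications},
Vol.~II, 2nd ed. Wiley, New York, 1971.

\bibitem{Fill}
J. A. Fill, On the distribution of binary search trees under the random
permutation model. \emph{Random Struct. Alg.} \textbf{8} (1996), 1--25.

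\bibitem{FJ}
J. A. Fill and S. Janson, The sum of powers of subtree sizes for conditioned
Galton--Watson trees. \emph{Electron. J. Probab.} \textbf{27} (2022).
\texttt{arXiv:2104.02715}.

\bibitem{FJW}
J. A. Fill, S. Janson and S. Wagner, Conditioned Galton--Watson trees: The shape
functional, and more on the sum of powers of subtree sizes and its mean.
\texttt{arXiv:2212.10871}. (Numbering refers to the version of January 2023.)

\bibitem{FK}
J. A. Fill and N. Kapur, Limiting distributions for additive functionals on
Catalan trees. \emph{Theoret. Comput. Sci.} \textbf{326} (2004), 69--102.

\bibitem{Gordin}
M. I. Gordin, The central limit theorem for stationary processes.
\emph{Soviet Math. Dokl.} \textbf{10} (1969), 1174--1176.

\bibitem{HH}
P. Hall and C. C. Heyde, \emph{Martingale Limit Theory and its Application}.
Academic Press, New York, 1980.

\bibitem{Hoeffding}
W. Hoeffding, A class of statistics with asymptotically normal distribution.
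\emph{Ann. Math. Statist.} \textbf{19} (1948), 293--325.

\bibitem{Holst}
L. Holst, Some conditional limit theorems in exponential families.
\emph{Ann. Probab.} \textbf{9} (1981), 818--830.

\bibitem{J16}
S. Janson, Asymptotic normality of fringe subtrees and additive functionals in
conditioned Galton--Watson trees. \emph{Random Struct. Alg.} \textbf{48} (2016),
57--101.

\bibitem{MM}
A. Meir and J. W. Moon, On the log-product of the subtree-sizes of random trees.
\emph{Random Struct. Alg.} \textbf{12} (1998), 197--212.

\bibitem{Pittel}
B. Pittel, Normal convergence problem? Two moments and a recurrence may be the
clues. \emph{Ann. Appl. Probab.} \textbf{9} (1999), 1260--1302.

\end{thebibliography}

\end{document}
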